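\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Constant Levi curvature]{Rigidity of mirror-symmetric hypersurfaces
of constant Levi curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed embedded real hypersurfaces $M\subset\C^{n+1}$ of
constant Levi curvature. We prove that such a hypersurface in $\C^2$
is a round sphere if it is preserved by a single orientation-reversing
isometry. In particular, the ball is the only smoothly bounded Hartogs
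domain in $\C^2$ whose boundary has constant Levi curvature. In every
dimension, and for every Levi curvature function, we show that a
hyperplane of symmetry forces a circle of symmetries, and that
invariance under an irreducible real reflection group forces $M$ to be
a sphere. We assume neither convexity nor star-shapedness, and the
topology of $M$ is arbitrary. The case of hypersurfaces without
symmetry is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a \emph{closed hypersurface} in $\C^{n+1}$, $n\ge1$, by
which we always mean a compact, connected, embedded real hypersurface
of class $C^\infty$ without boundary. Let $\Omega$ be the bounded
domain enclosed by $M$, let $\nu$ be the outer unit normal, and let
$\II(X,Y)=\langle D_X\nu,Y\rangle$ be the second fundamental form.
Denoting the complex structure by $J$, we write the Levi form on the
complex tangent bundle $H=TM\cap JTM$ as
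\begin{equation}\label{eq-levi}
\cL(X,X)=\tfrac12\big(\II(X,X)+\II(JX,JX)\big).
\end{equation}
For $1\le j\le n$, the \emph{$j$-th Levi curvature} of $M$ is
$K_j=\binom nj^{-1}\sigma_j(\cL)$, where $\sigma_j$ is the $j$-th
elementary symmetric function of the $n$ eigenvalues of the Hermitian
form $\cL$. A sphere of radius $r$ has $K_j=r^{-j}$. In $\C^2$ there
is only the function $K_1$, called the \emph{Levi curvature}.
Alexandrov's theorem \cite{A} on hypersurfaces of constant mean
curvature leads to a well known question:
\medskip

\noindent (Q) \emph{Must a closed hypersurface in $\C^2$ with constant
Levi curvature be a sphere?}
\medskip

Alexandrov's method compares $M$ with its reflections in a family of
parallel hyperplanes. It meets two obstacles here. The first is that
reflections do not preserve the Levi curvature.

\begin{Ex}\label{ex-cyl}
The cylinders
\[
M_1=\{(\re z_1)^2+(\re z_2)^2=1/4\},\qquad M_0=\{|z_1|^2=1/4\}
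\]
in $\C^2$ are congruent by an orientation-reversing isometry. By
\eqref{eq-levi}, the Levi curvature is identically $1$ on $M_1$ and
identically $0$ on $M_0$. Note also that $M_1$ is preserved by the
reflection $z_2\mapsto\bar z_2$, so compactness is needed in the
results below.
\end{Ex}

The second obstacle is that the equation $K_j=\mathrm{const}$ is
elliptic only along $H$. The usual boundary point lemma is therefore
unavailable at the \emph{characteristic points}, where the reflecting
hyperplane contains $H$; see \cite{MT1} for a study of this lemma at
such points.

Partial answers to (Q) have been found by other methods. Hounie and
Lanconelli \cite{HL1} answered it affirmatively for Reinhardt domains,
where the equation becomes an ordinary differential equation, and they
treated a class of Reinhardt domains in higher dimensions in
\cite{HL2}. Using integral formulas, Martino and Montanari \cite{MM}
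proved a sphere theorem for star-shaped domains whose mean curvature is
at most $K_j^{1/j}$, and Martino and Tralli \cite{MT2} obtained
rigidity results for star-shaped domains in $\C^2$ with circular
symmetry. For theorems under pointwise conditions on the second
fundamental form, see Klingenberg \cite{K} and Monti and Morbidelli
\cite{MoMo}.

We do not answer (Q) in full. We show that the second obstacle can be
avoided altogether, and that one discrete symmetry is enough to remove
the first. Our main result is the following.

\begin{Thm}\label{thm-main}
Let $M\subset\C^2$ be a closed hypersurface with constant Levi
curvature. If $M$ is preserved by an orientation-reversing isometry of
$\C^2=\R^4$, for instance by the reflection in a real hyperplane, then
$M$ is a sphere.
\end{Thm}

Thus any counterexample to (Q) is chiral. A set invariant under the
rotations $z_2\mapsto e^{i\alpha}z_2$ is also invariant under
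$z_2\mapsto\bar z_2$. Hence Theorem~\ref{thm-main} extends the theorem
of \cite{HL1}, which is used in its proof, from Reinhardt domains to
Hartogs domains.

\begin{Cor}\label{cor-hartogs}
Let $M\subset\C^2$ be a closed hypersurface with constant Levi
curvature. If $M$ is invariant under
$(z_1,z_2)\mapsto(z_1,e^{i\alpha}z_2)$ for all $\alpha\in\R$, then $M$
is a sphere.
\end{Cor}

Here $\Omega$ need not meet the axis $z_2=0$, and its projection to the
$z_1$-plane need not be simply connected. In arbitrary dimension we
prove:

\begin{Thm}\label{thm-mirror}
Let $M\subset\C^{n+1}$ be a closed hypersurface on which $K_j$ is
constant for some $1\le j\le n$. Take the centroid of $\Omega$ as the
origin.
\begin{enumerate}
\item[(i)] If $M$ is symmetric in the real hyperplane with unit normal
$e$, then it is symmetric in the hyperplanes with normals
$e^{i\alpha}e$, $\alpha\in\R$. In particular, $M$ is invariant under
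the rotations of the complex line $\C e$ that fix $(\C e)^\perp$.
\item[(ii)] If $M$ is invariant under a group that is generated by
reflections in real hyperplanes and acts irreducibly on $\R^{2n+2}$,
then $M$ is a sphere.
\end{enumerate}
\end{Thm}

Part (ii) applies, for example, when $M$ has the symmetries of a cube
or of a regular simplex of $\R^{2n+2}$, placed in any position relative
to the complex structure.

Both theorems will be deduced in \S\ref{sec-proofs} from
Theorem~\ref{thm-two} below. That theorem has no symmetry hypothesis,
and instead compares the Levi curvatures of one hypersurface with
respect to two complex structures.

\section{Further results}\label{sec-further}

Formula \eqref{eq-levi} makes sense for every orthogonal complex
structure $I$ on $\R^{2n+2}$. We denote the resulting Levi curvatures
by $K_j^I$, or by $K_j^I[M]$ when the hypersurface has to be specified.
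The structures $I$ and $-I$ give the same Levi form. If $g$ is an
isometry with linear part $A$, then
\begin{equation}\label{eq-transf}
K_j^{I}[g(M)]\circ g=K_j^{A^{-1}IA}[M],
\end{equation}
and the same holds for the individual eigenvalues of the Levi forms.

Let $\Gamma_j$ be the connected component of $\{\sigma_j>0\}$, in the
space of Hermitian forms on $\C^n$, that contains the positive definite
forms. We call a cooriented hypersurface \emph{$j$-convex} (for $I$) if
its Levi form lies in $\Gamma_j$ at every point. For $n=1$ this is
strict pseudoconvexity. A closed hypersurface with constant $K_j^I$ is
$j$-convex for $I$. Indeed, $\cL$ is positive definite at a point
farthest from the origin. The constant is therefore positive, and by
connectedness $\cL$ cannot leave $\Gamma_j$.

Write $z=(z_1,z')\in\C\times\C^n$, and define
\[
J_1(z_1,z')=(-iz_1,iz').
\]
If $A$ is the reflection in a real hyperplane through $0$ whose normal
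lies in the $z_1$-axis, then
\begin{equation}\label{eq-conj}
A^{-1}JA=J_1 .
\end{equation}
The right hand side is the same for all these hyperplanes.

\begin{Thm}\label{thm-two}
Let $M\subset\C^{n+1}$ be a closed hypersurface that is $j$-convex for
both $J$ and $J_1$, and assume that
\begin{equation}\label{eq-hyp}
\max_M K_j^{J}\le\min_M K_j^{J_1}.
\end{equation}
Take the centroid of $\Omega$ as the origin. Then $K_j^J$ and
$K_j^{J_1}$ are equal to the same constant, and
\begin{equation}\label{eq-hartogs}
(z_1,z')\in\Omega,\quad \zeta\in\C,\quad |\zeta|\le1
\quad\Longrightarrow\quad(\zeta z_1,z')\in\Omega .
\end{equation}
\end{Thm}

In $\C^2$, reversing the complex structure in the first variable or in
the second gives the same Levi form. Theorem~\ref{thm-two} can then be
applied in both variables. This gives the following strengthening of
Theorem~\ref{thm-main}, in which the Levi curvature is not assumed to
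be constant.

\begin{Thm}\label{thm-range}
Let $M\subset\C^2$ be a strictly pseudoconvex closed hypersurface and
$g$ an orientation-reversing isometry of $\C^2$. If the maximum of the
Levi curvature of $M$ does not exceed the minimum of the Levi curvature
of $g(M)$, then $M$ is a sphere.
\end{Thm}

The paper is organized as follows. In \S\ref{sec-prelim} we state the
known results that we use and record two forms of the maximum
principle. In \S\ref{sec-comp} we derive a linear differential
inequality for the difference of two graphs, and from it the strong
comparison principle. Theorem~\ref{thm-two} is proved in
\S\ref{sec-planes} by moving a hyperplane whose normal lies in the
$z_1$-axis. The main step is Lemma~\ref{lem-open}, which shows that a
tangency at characteristic points does not stop the motion. At such a
point the normal of $M$ is determined up to sign by the hyperplane.
Near the whole set of these points, however large it may be, $M$ and
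its reflection are therefore graphs in one fixed direction, and the
weak maximum principle applies to their difference. The idea of using
the weak maximum principle in place of a boundary point lemma is due,
for uniformly elliptic Dirichlet problems, to Berestycki and Nirenberg
\cite{BN}. The remaining theorems are proved in \S\ref{sec-proofs}.

\section{Preliminaries}\label{sec-prelim}

We use the following properties of $\Gamma_j$, which come from
G{\aa}rding's theory of hyperbolic polynomials (see \cite{G,CNS}). The
set $\Gamma_j$ is an open convex cone whose elements have positive
trace. If $\Lambda\in\Gamma_j$ and $\Lambda'$ is a nonzero positive
semidefinite Hermitian form, then
\begin{equation}\label{eq-garding}
(d\sigma_j)_\Lambda(\Lambda')>0 .
\end{equation}
We also need the next two theorems.

\begin{Thm}[Bony {\cite[Th\'eor\`eme 2.1]{B}}]\label{thm-bony}
Let $E$ be a relatively closed subset of an open set $U\subset\R^m$,
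and let $X$ be a locally Lipschitz vector field on $U$. Suppose that
$\langle X(\eta),\eta-c\rangle=0$ whenever $\eta\in E$ lies on the
boundary of an open ball with center $c$ contained in $U\setminus E$.
Then every integral curve of $X$ that meets $E$ is contained in $E$.
\end{Thm}

\begin{Thm}[Hounie--Lanconelli \cite{HL1}]\label{thm-HL}
A bounded complete Reinhardt domain in $\C^2$ with smooth boundary of
constant Levi curvature is a ball.
\end{Thm}

In the rest of this section
\begin{equation}\label{eq-P}
P=\sum a^{kl}\partial_k\partial_l+\sum b^k\partial_k
\end{equation}
is an operator with continuous coefficients whose matrix $a=(a^{kl})$
is positive semidefinite. For a covector $\xi$ we write
$a(\xi)=\sum a^{kl}\xi_k\xi_l$. As $P$ has no term of order zero,
$Pw\ge0$ at every local minimum of a smooth function $w$. The following
two consequences are classical. We include the proofs to show exactly
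how much ellipticity is required.

\begin{Lem}\label{lem-hopf}
Let $B\subset\R^m$ be an open ball with center $c$, and let
$\eta_0\in\partial B$. Suppose that $P$ and a smooth function $w$ are
defined near $\overline B$, that $Pw\le0$ and $w>0$ in $B$, and that
$w(\eta_0)=0$ and $Dw(\eta_0)=0$. Then $a(\eta_0-c)=0$ at $\eta_0$.
\end{Lem}

\begin{proof}
After passing to a smaller ball internally tangent at $\eta_0$, we may
assume that $w>0$ on $\overline B\setminus\{\eta_0\}$. Let $r$ be the
radius of $B$, and put $\psi=e^{-s|\eta-c|^2}-e^{-sr^2}$. Suppose that
$a(\eta_0-c)>0$ at $\eta_0$. For large $s$ we then have
$P\psi(\eta_0)>0$, and hence $P\psi>0$ in a small ball $B'$ centered at
$\eta_0$. For small $\varepsilon>0$, the function $w-\varepsilon\psi$
is nonnegative on $\partial(B\cap B')$ and satisfies
$P(w-\varepsilon\psi)<0$ in $B\cap B'$. It has no interior minimum, so
it is nonnegative in $B\cap B'$. The inner normal derivative of $w$ at
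$\eta_0$ is therefore positive, a contradiction.
\end{proof}

\begin{Lem}\label{lem-weak}
Let $V$ be a relatively compact open subset of a manifold, and let $P$
be an operator defined near $\overline V$ that has the form
\eqref{eq-P} in local coordinates. Suppose that some smooth function
$f$ satisfies $a(df)>0$ on $\overline V$. If $w$ is smooth near
$\overline V$, $Pw\le0$ in $V$, and $w\ge0$ on $\partial V$, then
$w\ge0$ in $V$.
\end{Lem}

\begin{proof}
For large $s$ we have $Pe^{sf}=e^{sf}(s^2a(df)+sPf)>0$ on
$\overline V$. For every $\varepsilon>0$, the minimum of
$w-\varepsilon e^{sf}$ over $\overline V$ is therefore attained on
$\partial V$. Now let $\varepsilon\to0$.
\end{proof}

\section{Levi curvatures of graphs; the comparison principle}
\label{sec-comp}

In this section all Levi forms are taken with respect to $J$. Fix a
unit vector $e_0\in\C^{n+1}$ and identify its real orthogonal
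complement with $\R^{2n+1}$. The \emph{graph} of a function $u$ is the
set of points $\eta+u(\eta)e_0$, cooriented by the normal $\nu$ with
$\langle\nu,e_0\rangle>0$. We identify its tangent spaces with
$\R^{2n+1}$ by projection. At a point where $Du=p$, the complex tangent
space becomes a hyperplane $H(p)\subset\R^{2n+1}$, with a metric and a
complex structure $J_p$. These data depend only on $p$, and they do so
smoothly. If $D^2u=Q$ at the point, then the Levi form is
\begin{equation}\label{eq-Lambda}
\Lambda(p,Q)(X,X)=-\frac{Q(X,X)+Q(J_pX,J_pX)}{2\sqrt{1+|p|^2}},
\qquad X\in H(p).
\end{equation}
Thus the $j$-th Levi curvature of the graph is $F(Du,D^2u)$, where
\[
F(p,Q)=\binom nj^{-1}\sigma_j\big(\Lambda(p,Q)\big)
\]
is a smooth function of $(p,Q)$.

\begin{Lem}\label{lem-lin}
Let $u$ and $v$ be smooth functions with $j$-convex graphs and with
$F(Du,D^2u)\ge F(Dv,D^2v)$. Put $w=u-v$, and let $P$ be the operator
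with coefficients
\begin{equation}\label{eq-ab}
\begin{aligned}
a^{kl}&=-\int_0^1\frac{\partial F}{\partial Q_{kl}}
   (Dv,D^2v+sD^2w)\,ds,\\
b^k&=-\int_0^1\frac{\partial F}{\partial p_k}(Dv+sDw,D^2u)\,ds .
\end{aligned}
\end{equation}
Then $Pw\le0$. The condition
\begin{equation}\label{eq-adm}
\Lambda(Dv,D^2u)\in\Gamma_j
\end{equation}
is open and holds wherever $Du=Dv$. At a point where it holds, $a$ is
positive semidefinite, and $a(\xi)=0$ if and only if $\xi$ vanishes on
$H(Dv)$.
\end{Lem}

\begin{proof}
By \eqref{eq-ab},
\begin{multline*}
-Pw=\big(F(Dv,D^2u)-F(Dv,D^2v)\big)\\
+\big(F(Du,D^2u)-F(Dv,D^2u)\big)\ge0 .
\end{multline*}
The assertion about \eqref{eq-adm} follows because $\Gamma_j$ is open
and the graph of $u$ is $j$-convex. Assume that \eqref{eq-adm} holds.
Since $\Lambda$ is linear in $Q$ and $\Gamma_j$ is convex, the forms
$\Lambda_s=\Lambda(Dv,D^2v+sD^2w)$, $0\le s\le1$, lie in $\Gamma_j$.
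Moreover,
\[
a(\xi)=\binom nj^{-1}\int_0^1
(d\sigma_j)_{\Lambda_s}\big(-\Lambda(Dv,\xi\otimes\xi)\big)\,ds .
\]
By \eqref{eq-Lambda}, the form $-\Lambda(Dv,\xi\otimes\xi)$ is positive
semidefinite, and it is zero exactly when $\xi$ vanishes on $H(Dv)$.
The last assertion now follows from \eqref{eq-garding}.
\end{proof}

The next statement is a version of the strong comparison principle of
Montanari and Lanconelli \cite{ML}.

\begin{Pro}\label{pro-strong}
Let $u$ and $v$ be as in Lemma~{\rm\ref{lem-lin}}. If $u\ge v$ near
$\eta_0$ and $u(\eta_0)=v(\eta_0)$, then $u=v$ near $\eta_0$.
\end{Pro}

\begin{proof}
Choose a neighborhood $U$ of $\eta_0$ on which $w=u-v\ge0$ and
\eqref{eq-adm} holds, and let $E$ be the zero set of $w$ in $U$. Then
$Dw=0$ on $E$. If a ball in $U\setminus E$ with center $c$ touches $E$
at $\eta$, then $\eta-c$ is orthogonal to $H(Dv(\eta))$, by
Lemmas~\ref{lem-hopf} and~\ref{lem-lin}. By Theorem~\ref{thm-bony},
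the set $E$ is invariant under the flows of all smooth sections of
$H(Dv)$.

For a section $X$ of the complex tangent bundle of the graph of $v$ we
have
\[
\langle[X,JX],J\nu\rangle=-\II(X,X)-\II(JX,JX)=-2\cL(X,X).
\]
The Levi form has positive trace, so these sections and their brackets
span the tangent space. By the Chow--Rashevskii theorem, the points
that can be reached from $\eta_0$ by composing their flows in $U$ fill
a neighborhood of $\eta_0$. This neighborhood is contained in $E$.
\end{proof}

\section{Moving planes and proof of Theorem \ref{thm-two}}
\label{sec-planes}

Throughout this section $M$ satisfies the hypotheses of
Theorem~\ref{thm-two}. Write $z_1=x+iy$. Let $e$ be the unit vector in
the direction of the $x$-axis, so that $Je$ points along the $y$-axis,
and let
\[
R_t(x+iy,z')=(2t-x+iy,z')
\]
be the reflection in the hyperplane $\{x=t\}$. By \eqref{eq-transf},
\eqref{eq-conj} and \eqref{eq-hyp}, the hypersurface $R_tM$ is
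$j$-convex for $J$, and its $j$-th Levi curvature at any point is at
least that of $M$ at any point. Consequently, the results of
\S\ref{sec-comp} apply whenever pieces of $R_tM$ and of $M$, with their
outer normals, are the graphs of $u$ and of $v$, respectively.

Consider the inclusion
\begin{equation}\label{eq-incl}
\Omega\cap\{x>t\}\subset R_t\Omega .
\end{equation}
It holds trivially for $t\ge\max_Mx$, and it fails for $t<\min_Mx$.
Let $\tau$ be the infimum of the numbers $t_0$ such that
\eqref{eq-incl} holds for all $t\ge t_0$. Letting $t$ decrease to
$\tau$, we see that the open set $\Omega\cap\{x>\tau\}$ is contained in
$R_\tau\overline\Omega$, and hence in its interior $R_\tau\Omega$. So
\eqref{eq-incl} holds for all $t\ge\tau$. Put
\[
M^+=M\cap\{x>\tau\},\qquad S=M^+\cap R_\tau M .
\]
We have $M^+\subset R_\tau\overline\Omega$. The first lemma is the
usual step in Alexandrov's argument.

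\begin{Lem}\label{lem-touch}
If $S\ne\emptyset$, then $R_\tau M=M$.
\end{Lem}

\begin{proof}
Near a point $q\in S$ we have $\Omega\subset R_\tau\Omega$. The two
boundaries thus have the same outer normal at $q$, and over their
common tangent plane they are graphs of functions $v\le u$. By
Proposition~\ref{pro-strong}, $M$ and $R_\tau M$ coincide near $q$, and
therefore also near $R_\tau q$. It follows that $S$ is open and closed
in $M^+$, and that $R_\tau S$ is open and closed in $M\cap\{x<\tau\}$.

Let $q\in\overline S$ with $x(q)=\tau$. By continuity the outer normals
of $M$ and $R_\tau M$ agree at $q$, which means that
$\langle\nu(q),e\rangle=0$. The hyperplane $\{x=\tau\}$ is then
transverse to $M$ at $q$, and it cuts a small neighborhood of $q$ in
$M$ into two connected halves. Both $S$ and $R_\tau S$ accumulate at
$q$, so each of them contains one of the halves. Hence the nonempty
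compact set $\overline S\cup R_\tau\overline S$ is open in $M$. It is
therefore all of $M$.
\end{proof}

If $S$ is empty, the motion of the hyperplane can be obstructed only at
the compact set
\[
Z=\{q\in M:\ x(q)=\tau,\ \langle\nu(q),e\rangle\le0\}.
\]

\begin{Lem}\label{lem-char}
If $S=\emptyset$, then $\nu(q)=\pm Je$ at every point $q\in Z$.
\end{Lem}

\begin{proof}
If $\langle\nu(q),e\rangle<0$, then $q+se\in\Omega$ and
$q-se\notin\Omega$ for small $s>0$. This contradicts \eqref{eq-incl}
for $t=\tau$. Hence $e\in T_qM$, and $M$ and $R_\tau M$ have the same
outer normal at $q$. Write them near $q$ as the graphs of $v$ and $u$
in the direction $e_0=\nu(q)$. The function $w=u-v$ and its gradient
vanish at the point corresponding to $q$. Since $S=\emptyset$, we have
$M^+\subset R_\tau\Omega$, so $w>0$ at nearby points with $x>\tau$.

Apply Lemma~\ref{lem-hopf} to a small ball in $\{x>\tau\}$ that touches
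$\{x=\tau\}$ at this point. Together with Lemma~\ref{lem-lin}, it shows
that $e$ is orthogonal to $H_q$. The orthogonal complement of $H_q$ in
$T_qM$ is spanned by $J\nu(q)$. Thus $e=\pm J\nu(q)$.
\end{proof}

We now show that the points of $Z$ are no obstruction either.

\begin{Lem}\label{lem-open}
If $S=\emptyset$, then \eqref{eq-incl} holds for all $t$ sufficiently
close to $\tau$.
\end{Lem}

\begin{proof}
\emph{Step 1: a differential inequality near $Z$.} If $Z$ is empty, we
put $N=\emptyset$ and omit this step. Otherwise, let $\epsilon=\pm1$ be
the sign of $\langle\nu,Je\rangle$. By Lemma~\ref{lem-char}, this is a
well defined, locally constant function near $Z$ in $M$. The map
\[
(q,s)\longmapsto q+s\,\epsilon(q)Je
\]
is injective on the compact set $Z\times\{0\}$, and it is a local
diffeomorphism from $M\times\R$ to $\C^{n+1}$ at each point of this
set. It therefore maps a neighborhood of $Z\times\{0\}$
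diffeomorphically onto a neighborhood $U$ of $Z$ in $\C^{n+1}$. Let
$\rho$ be the coordinate $s$, regarded as a function on $U$. After
shrinking $U$, we have $U\cap\Omega=\{\rho<0\}$ and
$U\cap M=\{\rho=0\}$. Near each point of $Z$,
\[
\rho=\epsilon y-v(x,z'),
\]
where $M$ is the graph of $v$ in the direction $e_0=\epsilon Je$.

The reflection $R_\tau$ fixes $Z$ pointwise. For $q\in M$ near $Z$ and
$t$ near $\tau$ we can thus define
\[
w_t(q)=-\rho(R_tq).
\]
Use $(x,z')$ as local coordinates on $M$ near $Z$. In these coordinates
\[
w_t=u_t-v,\qquad u_t(x,z')=v(2t-x,z'),
\]
and the graph of $u_t$ is a piece of $R_tM$. Lemma~\ref{lem-lin} gives
an operator $P_t$ with $P_tw_t\le0$. The coordinates are restrictions
of globally defined functions, and the coefficients \eqref{eq-ab} at
$q$ depend only on the $2$-jets of $\rho$ at $q$ and at $R_tq$. The
local operators therefore agree on overlaps. They define a single
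operator $P_t$ near $Z$ in $M$, with coefficients continuous in
$(q,t)$.

For $t=\tau$ and $q\in Z$, Lemma~\ref{lem-char} gives $Du_t=Dv=0$ and
$H_q=\{z_1=0\}$. At these points \eqref{eq-adm} holds, and the
differential of $f=\re z_2$ does not vanish on $H_q$. Both conditions
are open. By compactness of $Z$, there is an open neighborhood $N$ of
$Z$ in $M$, independent of $t$, with the following property. For all
$t$ close to $\tau$, the function $w_t$ and the operator $P_t$ are
defined near $\overline N$, the matrix $a$ of $P_t$ is positive
semidefinite there, and
\begin{equation}\label{eq-N}
P_tw_t\le0,\qquad a(df)>0\qquad\text{on }\overline N .
\end{equation}

\emph{Step 2: the complement of $N$.} We claim that, for all $t$ close
to $\tau$,
\begin{equation}\label{eq-out}
q\in M\setminus N,\quad x(q)>t\quad\Longrightarrow\quad R_tq\in\Omega .
\end{equation}
If not, there are $t_k\to\tau$ and $q_k\to q$ in $M\setminus N$ with
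$x(q_k)>t_k$ and $R_{t_k}q_k\notin\Omega$. Then $x(q)\ge\tau$ and
$R_\tau q\notin\Omega$. Since $M^+\subset R_\tau\Omega$, we must have
$x(q)=\tau$. As $q\notin Z$, it follows that
$\langle\nu(q),e\rangle>0$. A defining function of $\Omega$ is thus
strictly increasing in $x$ on a small ball about $q$. For large $k$
this ball contains both $q_k$ and
$R_{t_k}q_k=q_k-2(x(q_k)-t_k)e$. Hence $R_{t_k}q_k\in\Omega$, a
contradiction.

\emph{Step 3: conclusion.} Let $t$ be so close to $\tau$ that
\eqref{eq-N} and \eqref{eq-out} hold, and put $V=N\cap\{x>t\}$. A point
of $\partial V$ either satisfies $x=t$, in which case $w_t=0$ there, or
lies in $\partial N\cap\{x>t\}$, in which case $w_t>0$ there by
\eqref{eq-out}. Lemma~\ref{lem-weak} gives $w_t\ge0$ on $V$, that is,
$R_tV\subset\overline\Omega$. Together with \eqref{eq-out} this yields
\[
R_t\big(M\cap\{x>t\}\big)\subset\overline\Omega .
\]
The boundary of the bounded open set $G=R_t(\Omega\cap\{x>t\})$ is
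therefore contained in $\overline\Omega$. By the Jordan--Brouwer
theorem, $\C^{n+1}\setminus\overline\Omega$ is connected. It is
unbounded and does not meet $\partial G$, so it does not meet $G$.
Hence $G\subset\overline\Omega$, and $G\subset\Omega$ because $G$ is
open. This is \eqref{eq-incl}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-two}}]
By Lemma~\ref{lem-open} and the definition of $\tau$, the set $S$ is
not empty. Lemma~\ref{lem-touch} gives $R_\tau M=M$, and hence
$R_\tau\Omega=\Omega$. The centroid of $\Omega$ is fixed by $R_\tau$,
so $\tau=0$. By \eqref{eq-transf} and \eqref{eq-conj} we now have
$K_j^{J_1}=K_j^J\circ R_0$ on $M$. In view of \eqref{eq-hyp}, both
functions are equal to the same constant.

Let $z\in\Omega$ with $x(z)>0$. Since \eqref{eq-incl} holds for
$0\le t<x(z)$, the segment from $z$ to $R_0z$ lies in $\Omega$. The
changes of coordinates $z_1\mapsto e^{i\alpha}z_1$ preserve both $J$
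and $J_1$, so the same conclusions hold with $e$ replaced by any unit
vector in the $z_1$-axis. The corresponding reflections generate all
rotations of the variable $z_1$. Thus $\Omega$ is invariant under these
rotations, and with each point $(z_1,z')$ it contains the segment from
$(z_1,z')$ to $(-z_1,z')$. This proves \eqref{eq-hartogs}.
\end{proof}

\section{Proofs of Theorems \ref{thm-range}, \ref{thm-main} and
\ref{thm-mirror}}\label{sec-proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm-range}}]
Let $A$ be the linear part of $g$, and put $I=A^{-1}JA$. By
\eqref{eq-transf}, the hypothesis says that $K_1^J>0$ and
$\max K_1^J\le\min K_1^I$ on $M$. In particular, $M$ is $1$-convex for
both $J$ and $I$.

The structures $J$ and $I$ induce opposite orientations of $\R^4$. They
therefore lie in different summands of the decomposition of
$\mathfrak{so}(4)$ into its self-dual and anti-self-dual ideals, and so
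they commute. It follows that $T=-JI$ is a symmetric involution that
commutes with $J$, and $I=JT$. We have $T\ne\pm1$, since $J$ and $-J$
induce the same orientation of $\R^4$. The two eigenspaces of $T$ are
thus orthogonal complex lines. In suitable unitary coordinates,
centered at the centroid of $\Omega$, we obtain
\[
I(z_1,z_2)=(-iz_1,iz_2),\qquad -I(z_1,z_2)=(iz_1,-iz_2).
\]
Since $K_1^{I}=K_1^{-I}$, Theorem~\ref{thm-two} applies in each of the
two variables. Hence $\Omega$ is a complete Reinhardt domain whose
boundary has constant Levi curvature. By Theorem~\ref{thm-HL} it is a
ball.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-main}}]
As observed in \S\ref{sec-further}, a closed hypersurface in $\C^2$
with constant Levi curvature is strictly pseudoconvex. The assertion is
therefore the case $g(M)=M$ of Theorem~\ref{thm-range}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-mirror}}]
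Every symmetry of $M$ fixes the origin. For a unit vector $e$, let
$r_e$ be the reflection in the real hyperplane $e^\perp$, and let $\cN$
be the set of all unit vectors $e$ with $r_eM=M$.

To prove (i), let $e\in\cN$, and choose unitary coordinates in which
$\C e$ is the $z_1$-axis. By \eqref{eq-transf} and \eqref{eq-conj},
$K_j^{J_1}=K_j^J\circ r_e$. So $K_j^J$ and $K_j^{J_1}$ are the same
constant, and $M$ is $j$-convex for both structures. Assertion (i) now
follows from \eqref{eq-hartogs}.

To prove (ii), note that $\cN=-\cN$ and that $\cN$ is invariant under
every symmetry of $M$. Let $E$ be a real subspace of maximal dimension
whose unit sphere is contained in $\cN$. By (i), $\dim E\ge2$. The
group $O(E)$, acting trivially on $E^\perp$, is generated by the
reflections with normals in $E$, and so it preserves $M$.

We claim that every $e\in\cN$ lies in $E$ or in $E^\perp$. Suppose not,
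and put $E'=E\oplus\R e$. Then $r_eE$ is a hyperplane of $E'$ different
from $E$, and its unit sphere is contained in $\cN$. This sphere is
connected, meets $E$, and is not contained in $E$. Hence it contains
vectors at every sufficiently small distance from $E$. The group
generated by $O(E)$ and $-1$ preserves $\cN$, and it acts transitively
on the unit vectors of $E'$ at any given distance from $E$. Thus $\cN$
contains all unit vectors of $E'$ that are sufficiently close to $E$.
Every $2$-plane in $E'$ contains a line of $E$, so its unit circle
contains an arc in $\cN$. The reflections with normals in this arc
generate the orthogonal group of the plane, and therefore the whole
circle lies in $\cN$. It follows that the unit sphere of $E'$ lies in
$\cN$, contrary to the choice of $E$. This proves the claim.

By the claim, $E$ is invariant under $r_e$ for every $e\in\cN$. The
irreducibility assumption gives $E=\R^{2n+2}$. Hence $M$ is invariant
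under the full orthogonal group, and it is a sphere.
\end{proof}

\end{document}
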